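\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Active and proper mass without symmetry\\
{\normalsize Stresses and geometry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bel and Mart\'in-Mart\'in showed that the {\it active gravitational mass} of a homogeneous fluid sphere lies between two {\it proper masses}, $\hat M_p>M_a>\bar M_p$. We study both inequalities for static bodies of arbitrary shape and composition. We replace the second by a stronger, optimal bound, and find exactly how much tension it tolerates. We prove the first under an energy condition and an explicit condition on harmonic coordinates, with no restriction on the redshift. We also show that the weak and strong energy conditions do not imply it.
\end{abstract}

\section*{Introduction}

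This paper is concerned with regular, static, asymptotically flat solutions of Einstein's equations. No spatial symmetry and no equation of state are assumed. We write $\rho$ for the energy density, $p_i$ for the principal pressures, $S$ for their sum and $A$ for the lapse.

Section 1 collects the field equations. Section 2 introduces a number $D$, which measures how far harmonic coordinates are from being isotropic, and proves a differential inequality for these coordinates.

Section 3 recalls the two proper masses of \cite{BM} and what is known about them. The mass $\hat M_p$ is the integral of $\rho$ over the proper volume, and $\bar M_p$ is that of $\rho A^3$.

Section 4 contains the main results. If $\rho\ge0$ and $S\ge0$, then
\[
M_a\ \ge\ \int\rho\,\frac{2A}{1+A}\,d\hat v\ >\ \bar M_p ,
\]
and $M_a>\bar M_p$ remains true as long as $S\ge-\frac56\rho$. If $p_i\ge0$, $S\le\rho$ and $D\le\frac16$, then $\hat M_p>M_a$. The Appendix proves that every spherical body with these stresses has $D<\frac16$, however compact it is, so the condition on $D$ is not a weak-field assumption.

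Section 5 shows that neither the weight $2A/(1+A)$ nor the constant $\frac56$ can be improved. It also constructs bodies with $M_a>\hat M_p$ that miss the dominant energy condition by as little as one wishes. The last section says what remains open.

\section{The active mass of a static body}

We set $G=c=1$ and consider the line-element
\begin{equation}
ds^2=-A^2dt^2+\hat g,\qquad A=e^{-V}>0 .
\end{equation}
Here $\hat g$ is a smooth complete metric on a connected orientable 3-manifold without boundary and with one end. In coordinates $y^i$ on that end, with $r=|y|$, we require
\begin{equation}\label{decay}
A=1-\frac{M_a}{r}+O_3(r^{-2}),\qquad
\hat g_{ij}=\Big(1+\frac{2M_a}{r}\Big)\delta_{ij}+O_3(r^{-2}).
\end{equation}
The symbol $O_n$ means that each derivative, up to order $n$, gains a factor $1/r$. This is the behavior of the field of a bounded static source \cite{BS}, and it also allows matter decaying as $r^{-4}$. By a {\it body} we mean such a solution with $\rho\ge0$ and $\rho\not\equiv0$.

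If $S_{ij}$ is the stress tensor, Einstein's equations are
\begin{equation}\label{Ehat}
\hat\Delta A=4\pi(\rho+S)A,\qquad
\hat R_{ij}=\frac{\hat\nabla_i\hat\nabla_jA}{A}+8\pi S_{ij}+4\pi(\rho-S)\hat g_{ij},
\end{equation}
so that $\hat R=16\pi\rho$. The conformal metric $\bar g=A^2\hat g$ has volume element $d\bar v=A^3d\hat v$. In terms of it the equations read
\begin{equation}\label{Ebar}
\bar\Delta V=-4\pi A^{-2}(\rho+S),\qquad
\bar R_{ij}=2V_iV_j+8\pi(S_{ij}-S\hat g_{ij}),
\end{equation}
with $V_i=\partial_iV$. Integrating the first of these against $1$ and against $V$ gives Tolman's formula \cite{Tolman} and an expression for the field energy:
\begin{equation}\label{Tolman}
M_a=\int(\rho+S)A\,d\hat v,\qquad
\int|\bar\nabla V|^2d\bar v=4\pi\int(\rho+S)AV\,d\hat v .
\end{equation}
In all that follows $\rho+S$ is non-negative and not identically zero. Hence $M_a>0$, and $A<1$ by the maximum principle.

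\section{Harmonic coordinates}

A time-independent function is harmonic in space-time exactly when it is harmonic for $\bar g$. By (\ref{decay}), $\bar g_{ij}=\delta_{ij}+O_3(r^{-2})$, so $\bar\Delta y^i=O_2(r^{-3})$. The Laplacian is an isomorphism between the weighted H\"older spaces with decay $r^{-1/2}$ and $r^{-5/2}$ \cite{LP}. There are therefore global functions $x^i$ with
\begin{equation}\label{harm}
\bar\Delta x^i=0,\qquad x^i=y^i+O_2(r^{-1/2}).
\end{equation}
The body determines them up to a Euclidean motion \cite{Bartnik}.

Let $\gamma^{ij}=\bar g(\bar\nabla x^i,\bar\nabla x^j)$, and let $n_1,n_2,n_3$ be the eigenvalues of $3\gamma/\mathrm{tr}\,\gamma$. Their sum is $3$. We define the {\it distortion} of the body as
\begin{equation}
D=1-\inf\,\min(n_1,n_2,n_3),
\end{equation}
with the infimum taken over all space. If $\gamma$ vanishes somewhere we put $D=1$. The distortion is insensitive to the size of $\gamma$ and measures only its anisotropy.

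The trace of $\gamma$ satisfies a Bochner identity, which Bartnik \cite{Bartnik} used to bound the mass from below. For an upper bound we need an identity in which the Ricci tensor has the opposite sign. In the plane, minus the logarithm of the Jacobian of a harmonic diffeomorphism is subharmonic, as Manojlovi\'c observed (see \cite{Kalaj}). The next lemma provides a three-dimensional substitute.

Suppose that $D\le\frac14$, and put
\begin{equation}
\alpha=\frac1{1-2D},\qquad \beta=\frac{1+\alpha}2=\alpha(1-D),\qquad w_i=2\beta-\alpha n_i .
\end{equation}
Then $\beta\le\frac32$, and
\begin{equation}\label{w}
\alpha n_i\ge\beta,\qquad w_1+w_2+w_3=3,\qquad 0\le 3-2\beta\le w_i\le\beta .
\end{equation}

\begin{lemma}
If $D\le\frac14$, the function $F=\frac32\alpha\ln\mathrm{tr}\,\gamma-\beta\ln\det\gamma$ satisfies
\begin{equation}\label{DF}
\bar\Delta F=Q-\sum_iw_i\bar R_{ii},\qquad Q\ge0,
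\end{equation}
where the components refer to the $\bar g$-orthonormal frame defined below.
\end{lemma}

\noindent{\it Proof.} A constant rotation of the $x^i$ does not change $F$. At a given point we may thus assume that $\gamma=\mathrm{diag}(\ell_i^2)$ with $\ell_i>0$. The vectors $e_i=\bar\nabla x^i/\ell_i$ are orthonormal there. The quantities
\[
H_{ijl}=\ell_i^{-1}\,\bar\nabla^2x^i(e_j,e_l)
\]
are symmetric and trace-free in $j,l$. Differentiation and Bochner's formula give, with no implied sums,
\[
\bar\nabla_l\gamma^{ij}=\ell_i\ell_j(H_{ijl}+H_{jil}),\qquad
\bar\Delta\gamma^{ii}=2\ell_i^2\Big(\bar R_{ii}+\sum_{j,l}H_{ijl}^2\Big).
\]
It follows that
\begin{align*}
\bar\Delta\ln\det\gamma&=2\sum_i\bar R_{ii}-2\sum_{i,j,l}H_{ijl}H_{jil},\\
\tfrac32\bar\Delta\ln\mathrm{tr}\,\gamma&=\sum_in_i\bar R_{ii}+\sum_{i,j,l}n_iH_{ijl}^2-\tfrac23\sum_l\Big(\sum_in_iH_{iil}\Big)^2 .
\end{align*}
This is (\ref{DF}) with
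\begin{equation}
Q=2\beta\sum_{i,j,l}H_{ijl}H_{jil}+\alpha\sum_{i,j,l}n_iH_{ijl}^2-\tfrac23\alpha\sum_l\Big(\sum_in_iH_{iil}\Big)^2 .
\end{equation}

The form $Q$ splits into four blocks. The first contains $\xi_1=H_{123}$, $\xi_2=H_{231}$ and $\xi_3=H_{312}$:
\[
Q_0=2\beta(\xi_1+\xi_2+\xi_3)^2+2\sum_i(\alpha n_i-\beta)\xi_i^2 .
\]
It is non-negative by (\ref{w}).

The other three blocks differ only by a permutation of the indices. One of them contains $b_i=H_{ii1}$ $(i=1,2,3)$ and $z_i=H_{1ii}$ $(i=2,3)$, with $b_1=-z_2-z_3$. Writing $b=\frac13\sum n_ib_i$, it equals
\begin{align*}
Q_1={}&2\beta\Big[b_1^2+\sum_{i=2}^3(b_i^2+2b_iz_i)\Big]
+\alpha\Big[n_1(b_1^2+z_2^2+z_3^2)+2\sum_{i=2}^3n_ib_i^2\Big]-6\alpha b^2\\
={}&2\beta\sum_{i=2}^3(b_i+z_i)^2+2\alpha\sum_{i=1}^3n_i(b_i-b)^2+2w_1z_2z_3 .
\end{align*}
Now
\[
\sum_{i=2}^3\big[(b_i+z_i)^2+(b_i-b)^2\big]\ \ge\ \tfrac12\sum_{i=2}^3(z_i+b)^2\ \ge\ \tfrac14(z_2-z_3)^2 .
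\]
Using (\ref{w}) again,
\[
Q_1\ge\tfrac12\beta(z_2-z_3)^2+2w_1z_2z_3\ge\tfrac12w_1(z_2+z_3)^2\ge0 .\qquad\square
\]

\section{Weighted proper masses}

For a continuous function $f$ on $(0,1]$ we define
\begin{equation}
M[f]=\int\rho\,f(A)\,d\hat v .
\end{equation}
The two masses of \cite{BM} are $\hat M_p=M[1]$ and $\bar M_p=M[A^3]$. That paper proves $\hat M_p>M_a>\bar M_p$ for Schwarzschild's interior solution. The other results closest to ours are the following.

\begin{itemize}
\item The inequality $\hat M_p>M_a$ holds for spherical bodies. Bizo\'n, Malec and \'O Murchadha \cite{BMO} proved quantitative forms of it; see also \cite{GO}.

Katz, Lynden-Bell and Bi\v c\'ak \cite{KLB} state it for static systems. Their argument rescales $\hat g$ to a scalar-flat metric and requires, in their Eq.~(3.8), that the rescaling remove the whole mass. The positive mass theorem then forces the new metric to be flat. The argument therefore covers only conformally flat $\hat g$.

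Gourgoulhon and Bonazzola \cite{GB} obtained a virial identity without symmetry, but its metric terms have no evident sign.

\item In the other direction, Tolman's formula gives $M_a\ge M[A]$ when $S\ge0$. Shi and Tam \cite{ST} bound the ADM mass below by a multiple of $\int\hat R\,d\hat v$. Their factor depends on the Sobolev constant of $\hat g$ and on $\|\hat R\|_{L^{3/2}}$.
\end{itemize}

In the Newtonian limit the binding energy is $E=\frac12\int\rho V$, and $M_a-M[f]\approx(2f'(1)-1)E$. Thus $\bar M_p$ falls short of $M_a$ by $5E$, and $M[A]$ by $E$. For $f=2A/(1+A)$ the difference vanishes at this order.

\section{Bounds on the active mass}

\begin{theorem}
Let $0\le\tau<1$. Every body with $S\ge-\tau\rho$ satisfies
\begin{equation}\label{lower}
M_a\ge M[f_\tau],\qquad f_\tau(A)=\frac{2(1-\tau)A}{1+(1-2\tau)A}.
\end{equation}
In particular $M_a>\bar M_p$ if $\tau\le\frac56$.
\end{theorem}

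\noindent{\it Proof.} The first step is the standard conformal reduction of the mass \cite{OY,SY}. Since $\rho\ge0$ and $\rho=O_1(r^{-4})$, the equation $\hat\Delta u=2\pi\rho u$ has a positive solution $u=1+O_2(r^{-1})$; see \cite[Section 2]{ST}. The metric $u^4\hat g$ is complete, asymptotically flat and scalar-flat. By the positive mass theorem \cite{SY,Witten}, such a metric has ADM mass $M_0\ge0$. Computing the flux of $u$ at infinity gives
\[
M_0=M_a-\int\rho u\,d\hat v .
\]
Put $\phi=1-u$. Multiplying the equation for $u$ by $\phi$ gives $\int|\hat\nabla\phi|^2d\hat v=2\pi\int\rho u\phi\,d\hat v$. Hence
\begin{equation}\label{conf}
M_a=M_0+\int\Big(\rho u^2+\frac1{2\pi}|\hat\nabla\phi|^2\Big)d\hat v .
\end{equation}

In \cite{ST} a gradient term of this kind is estimated by Sobolev's inequality. We use instead the Hardy inequality supplied by the positive superharmonic function $h=1-A$. Start from the identity
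\[
|\hat\nabla\phi|^2=h^2|\hat\nabla(\phi/h)|^2+\hat\nabla(\phi^2/h)\cdot\hat\nabla h
\]
and integrate the last term by parts. The boundary term is $O(1/r)$, because $h\sim M_a/r$. By (\ref{Ehat}),
\begin{equation}\label{Hardy}
\int|\hat\nabla\phi|^2d\hat v=\int\Big(h^2|\hat\nabla(\phi/h)|^2+\frac{4\pi(\rho+S)A}{h}\,\phi^2\Big)d\hat v .
\end{equation}
Let $\lambda=2(1-\tau)A/h$, so that $f_\tau=\lambda/(1+\lambda)$. Since $u+\phi=1$,
\[
u^2+\lambda\phi^2=f_\tau+\frac{(u-\lambda\phi)^2}{1+\lambda}.
\]
Substituting (\ref{Hardy}) in (\ref{conf}) we obtain
\begin{align}
M_a-M[f_\tau]=M_0+\int\Big[&\frac{h^2}{2\pi}|\hat\nabla(\phi/h)|^2+\frac{2A}{h}(S+\tau\rho)\phi^2\nonumber\\
&+\rho\,\frac{(u-\lambda\phi)^2}{1+\lambda}\Big]d\hat v .
\end{align}
Every term on the right is non-negative, which proves (\ref{lower}).

If $\tau\le\frac56$, the function $A^2+(1-2\tau)A^3$ increases strictly on $[0,1]$ and equals $2(1-\tau)$ at $A=1$. Hence $f_\tau(A)>A^3$ for $0<A<1$. \hfill$\square$

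\begin{theorem}
Consider a body with $p_i\ge0$ and $D\le\frac14$. Then
\begin{equation}\label{virial}
\int SA\,d\hat v\le\theta\int(\rho+S)AV\,d\hat v,\qquad \theta=\frac{1-D}{2-5D}.
\end{equation}
If moreover $S\le k\rho$ for a constant $k>0$ such that
\begin{equation}\label{crit}
\theta<\frac{k}{(1+k)\ln(1+k)},
\end{equation}
then $\hat M_p>M_a$. In particular this holds if $S\le\rho$ and $D\le\frac16$, and also if $p_i\le\rho$ and $D\le\frac1{21}$.
\end{theorem}

The conditions $p_i\ge0$ and $S\le\rho$ hold automatically for a collisionless gas, for which non-spherical static solutions exist \cite{AKR}. With $\theta=\frac12$, equality in (\ref{virial}) reduces in the Newtonian limit to the classical virial theorem.

\medskip
\noindent{\it Proof.} In the frame of Lemma 1, the field equations (\ref{Ebar}) give
\[
\bar R_{ii}=2V_i^2-8\pi A^{-2}(S-S_i).
\]
Here $S_i\ge0$ is the normal stress in the direction $e_i$, and $\sum S_i=S$. Since $\sum w_i=3$, we have $\sum w_i(S-S_i)=\sum(3-w_i)S_i$. Equation (\ref{DF}) becomes
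\begin{equation}\label{DF2}
\bar\Delta F=Y-2\beta|\bar\nabla V|^2+8\pi(3-\beta)A^{-2}S,
\end{equation}
where
\[
Y=Q+\sum_i(\beta-w_i)\big(2V_i^2+8\pi A^{-2}S_i\big)\ge0 .
\]
By (\ref{harm}), $\bar\nabla F=O(r^{-5/2})$, so $F$ has no flux at infinity. We integrate (\ref{DF2}), use (\ref{Tolman}), and note that $\theta=\beta/(3-\beta)$. The result is
\begin{equation}\label{Yint}
\frac1{8\pi\beta}\int Y\,d\bar v=\int\Big[(\rho+S)V-\frac S\theta\Big]A\,d\hat v ,
\end{equation}
which proves (\ref{virial}).

Tolman's formula gives $\hat M_p-M_a=\int[\rho(e^V-1)-S]A\,d\hat v$. Together with (\ref{Yint}) this yields
\begin{equation}\label{upper}
\hat M_p-M_a=\frac1{8\pi\beta}\int Y\,d\bar v+\int ZA\,d\hat v,
\end{equation}
where
\[
Z=\rho(e^V-1-V)+S(\theta^{-1}-1-V).
\]
Where $\rho=0$ we have $S=0$ and $Z=0$. Where $\rho>0$, the quantity $Z$ is affine in $S$, so it suffices to examine the two ends of the range $0\le S\le k\rho$. At $S=0$ it is positive because $V>0$. At $S=k\rho$,
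\[
\frac Z\rho=e^V-(1+k)(1+V)+\frac k\theta\ \ge\ \frac k\theta-(1+k)\ln(1+k),
\]
the minimum being reached at $e^V=1+k$. This is positive by (\ref{crit}). Thus (\ref{upper}) expresses $\hat M_p-M_a$ as the integral of a non-negative density that is positive inside the matter.

For $k=1$ and $D\le\frac16$ we have $\theta\le\frac57<1/(2\ln2)$. For $k=3$ and $D\le\frac1{21}$ we have $\theta\le\frac{20}{37}<3/(8\ln2)$. Both comparisons follow from $\ln2<0.6932$. \hfill$\square$

\section{Limiting examples}

In this section $\Delta$ is the flat Laplacian of $\mathbb R^3$ and $Nf(x)=\int f(x')|x-x'|^{-1}d^3x'$. We prescribe $\hat g$ and $A$ and read the matter from (\ref{Ehat}), so all the examples are exact solutions.

\subsection*{A shell}

\begin{theorem}
Let $0\le\tau<1$. If $M_a\ge M[f]$ for all bodies with $S\ge-\tau\rho$, then $f\le f_\tau$ everywhere. If $\tau>\frac56$, some of these bodies have $M_a<\bar M_p$.
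\end{theorem}

\noindent{\it Proof.} For $\hat g_{ij}=\psi^4\delta_{ij}$ and $A=\chi/\psi$, equations (\ref{Ehat}) give
\begin{equation}\label{cf}
\Delta\psi=-2\pi\psi^5\rho,\qquad \Delta\chi=2\pi\psi^4\chi(\rho+2S).
\end{equation}
Fix $a\in(0,1)$ and define $m>0$ by $a^{-1}=1+2(1-\tau)m$. Then $f_\tau(a)=1/(1+m)$.

Let $\eta\ge0$ be smooth and radial, supported in $1\le r\le1+\epsilon$, with integral $4\pi$. Put $\psi=1+mN\eta/4\pi$. Then $\rho=m\eta/(2\pi\psi^5)$, and $\psi=1+m/r$ outside the shell.

Let $\chi_0$ be the radial solution of $\Delta\chi_0=(1-2\tau)m\eta\chi_0/\psi$ that equals $1$ for $r\le1$. In the shell, $\chi_0=1+O(\epsilon)$ and $\psi=1+m+O(\epsilon)$. Outside it, $r^2\chi_0'$ is a constant $j_\epsilon$. As $\epsilon\to0$,
\[
j_\epsilon\to j=\frac{(1-2\tau)m}{1+m}\in(-1,1),\qquad \chi_0(\infty)\to1+j .
\]
Let $\zeta$ be smooth and radial with $\Delta\zeta\ge0$, such that $\zeta=0$ for $r\le1/\epsilon$ and $r^2\zeta'=1$ for $r\ge2/\epsilon$. Then $0\le\zeta\le\epsilon$. Put
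\[
\chi=C\chi_0+(m-Cj_\epsilon)\zeta,
\]
with $C$ fixed by $\chi(\infty)=1$. We find $C\to1/(1+j)=a(1+m)$, and
\[
m-Cj_\epsilon\to m[1-(1-2\tau)a]>0 .
\]

For small $\epsilon$ we therefore have $\chi>0$. By (\ref{cf}), $S=-\tau\rho$ in the shell and $S\ge0$ elsewhere. For $r\ge2/\epsilon$ we have $\chi=1-m/r$, so the exterior is Schwarzschild's with $M_a=2m$. In the shell $A\to a$ uniformly, whence
\[
\frac{M[f]}{M_a}=\frac1{4\pi}\int f(A)\,\eta\psi\,d^3x\ \longrightarrow\ (1+m)f(a)=\frac{f(a)}{f_\tau(a)} .
\]
This proves the first statement. If $\tau>\frac56$, then $f_\tau'(1)=1/(2-2\tau)>3$. So $a^3>f_\tau(a)$ for $a$ close to $1$, and the second statement follows. \hfill$\square$

\medskip
Theorem 3 concerns bodies restricted only through the trace $S$. More information on the stresses can give a larger weight. Take a spherical body with $\hat g=B^2dr^2+r^2d\Omega^2$ and radial pressure $p_r\ge0$. Then $B\ge1$, and the integration by parts of \cite{BM}, which is valid for any density, reads
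\[
M[f]=M_a+\frac12\int_0^\infty\Big[(B+B^{-1}-2)f-2r(1-B^{-1})\frac{df}{dr}\Big]dr .
\]
Inserting the field equation $2rA'/A=B^2-1+8\pi r^2B^2p_r$ gives
\begin{equation}
M_a-M[\sqrt A]=\frac14\int_0^\infty\!\sqrt A\,B(B-1)\big[(1-B^{-1})^2+8\pi r^2p_r\big]dr>0 .
\end{equation}
For these bodies, Schwarzschild's among them, the exponent $3$ in $\bar M_p$ can thus be lowered to $\frac12$.

\subsection*{A wheel}

\begin{theorem}
For every $k>1$ there are bodies, with arbitrarily weak fields, such that
\begin{equation}\label{ec}
-\rho<p_i<k\rho,\qquad -\rho<S<k\rho
\end{equation}
everywhere, and yet $M_a>\hat M_p$.
\end{theorem}

The inequalities (\ref{ec}) imply the weak and strong energy conditions. With $k=1$ they would also imply the dominant one.

\medskip
\noindent{\it Proof.} The source is a compressed rim held by a stretched membrane. Let $\mu_1$ be arc length on a unit circle, with unit tangent $t_i$. Let $\mu_2$ be area on the disc that it bounds, and $\Pi_{ij}$ the projector on its plane. The distributions $t_it_j\mu_1$ and $\Pi_{ij}\mu_2$ have the same divergence, namely $\mu_1$ times the inward normal of the circle.

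Denote by $\langle\cdot\rangle$ convolution with a non-negative radial mollifier of width $d$, and put
\[
\sigma_{ij}=\langle t_it_j\mu_1-\Pi_{ij}\mu_2\rangle,\qquad
\mu=\langle k^{-1}\mu_1+2\mu_2\rangle+(1+r^2)^{-2}.
\]
The tensor $\sigma_{ij}$ is divergence-free with compact support, so its integral vanishes. Its eigenvalues lie between $-\langle\mu_2\rangle$ and $\langle\mu_1\rangle$, and its trace is $\sigma=\langle\mu_1-2\mu_2\rangle$. The pair $(\mu,\sigma_{ij})$ therefore satisfies (\ref{ec}) with a margin of at least $(1+r^2)^{-2}$.

Define
\begin{align*}
A&=1+\epsilon U, & U&=-N(\mu+\sigma),\\
\hat g_{ij}&=\delta_{ij}+\epsilon h_{ij}, & h_{ij}&=4N\sigma_{ij}+2N(\mu-\sigma)\delta_{ij}.
\end{align*}
This is the usual solution of the linearized equations, and it satisfies (\ref{decay}). Its exact sources are
\[
\rho=\epsilon\mu+O\big(\epsilon^2(1+r)^{-4}\big),\qquad
S_{ij}=\epsilon\sigma_{ij}+O\big(\epsilon^2(1+r)^{-4}\big).
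\]
For fixed $d$ and small $\epsilon$ they obey (\ref{ec}).

Let $\hat G_{ij}$ be the Einstein tensor of $\hat g$. In the variation of $\int\hat R\,d\hat v$ the boundary term is the variation of $16\pi M_a$ \cite{RT}, so
\[
16\pi\frac{d}{d\epsilon}(\hat M_p-M_a)=-\int\hat G^{ij}h_{ij}\,d\hat v .
\]
By (\ref{Ehat}),
\[
\hat G_{ij}=\epsilon(8\pi\sigma_{ij}+\partial_i\partial_jU-\delta_{ij}\Delta U)+O\big(\epsilon^2(1+r)^{-4}\big).
\]
We integrate the terms in $U$ by parts and use $\partial_i\partial_jh_{ij}-\Delta h_{ii}=16\pi\mu$, with repeated indices now summed. This gives $\hat M_p-M_a=\epsilon^2E_d+O(\epsilon^3)$, where
\begin{equation}
E_d=\iint\frac{\frac12\mu(x)\mu(x')+\frac12\sigma(x)\sigma(x')-\sigma_{ij}(x)\sigma_{ij}(x')}{|x-x'|}\,d^3x\,d^3x' .
\end{equation}

The contribution of the rim with itself is
\[
\oint\!\!\oint\Big[\frac1{2k^2}+\frac12-(t\cdot t')^2\Big]K_d(x-x')\,ds\,ds' .
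\]
Here $K_d$ is the twice mollified Newton kernel. It satisfies $0<K_d(x)\le1/|x|$, with equality for $|x|>2d$. Since $k>1$, the bracket is negative on the diagonal, so this contribution tends to $-\infty$ as $d\to0$. The other contributions stay bounded, because $\mu_2$ and $(1+r^2)^{-2}$ have finite mass and bounded potentials. It remains to choose $d$ with $E_d<0$, and then $\epsilon$ small. \hfill$\square$

\medskip
The second-order energy used here is of the type studied by Brill and Deser \cite{BD}. The disappearance of its logarithm at $k=1$ parallels a known cancellation for Nambu--Goto strings \cite{CB}.

\section{Concluding remarks}

The two inequalities of \cite{BM} behave differently once spherical symmetry is given up. The bound $M_a>\bar M_p$ needs only a lower limit on the trace of the stresses. Under that hypothesis Theorems 1 and 3 determine the best possible weight.

The bound $\hat M_p>M_a$ depends on the whole stress tensor. By Theorem 4, no argument based on $\rho\ge0$ alone can establish it. Theorem 2 establishes it for non-negative pressures, without symmetry or conformal flatness, but under a limit on the distortion. We have not determined whether that limit can be removed, nor whether the dominant energy condition alone is sufficient.

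\section*{Appendix}

We prove that {\it every spherically symmetric body on $\mathbb R^3$ with $p_i\ge0$ and $S\le\rho$ has $D<0.163<\frac16$}. The solutions of (\ref{harm}) depend continuously on $\bar g$ in the weighted norms. Hence $D<\frac16$ also holds for all nearby bodies, whatever their symmetry.

Write $\bar g=dl^2+W^2d\Omega^2$, and let $r=W/A$ be the area radius. The harmonic coordinates are $X(l)$ times the direction cosines, where $(W^2X')'=2X$ and $X,X'>0$ for $l>0$. Put
\[
q=WX'/X,\qquad \omega=W',\qquad \nu=-WV' .
\]
A dot denotes $d/ds$, with $ds=dl/W$. The center is at $s=-\infty$, where $(q,\omega,\nu)\to(1,1,0)$. If $p_r$ and $p_t$ are the radial and tangential pressures, (\ref{Ebar}) and the equation for $X$ become
\begin{align}
\omega^2&=1+\nu^2+8\pi r^2p_r, & \dot\omega&=-\nu^2+8\pi r^2p_t,\label{s1}\\
\dot\nu+\omega\nu&=4\pi r^2(\rho+S), & \dot q&=2-q^2-\omega q.\label{s2}
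\end{align}
In particular $\omega\ge\sqrt{1+\nu^2}$.

Since $\rho+S\ge2(p_r+2p_t)$, these equations give $\dot\nu+\omega\nu\ge\omega^2-1+\nu^2+2\dot\omega$. In terms of $z=2-2\omega+\nu$ this says
\begin{equation}\label{z}
\dot z\ge(1-\tfrac12z)^2-1+\tfrac34\nu^2\ge-z+\tfrac34\nu^2 .
\end{equation}
Thus $e^sz$ is non-decreasing, and $z\ge0$. In the exterior this is Andr\'easson's bound $2M_a/r\le8/9$ \cite{Andreasson}.

Next let $\varepsilon=1-q$. By (\ref{s2}),
\[
\dot\varepsilon=-(2+q)\varepsilon+q(\omega-1).
\]
If $\varepsilon$ were negative somewhere, it would decrease further towards the center, where its limit is $0$. So $\varepsilon\ge0$. Since $z\ge0$ means $\omega-1\le\nu/2$, and $0<q\le1$, we get
\[
\dot\varepsilon\le-2\varepsilon+\max(0,\tfrac12\nu-\varepsilon).
\]
Together with (\ref{z}), this shows that $J=z-15\varepsilon^2$ satisfies
\[
\dot J+J\ge
\begin{cases}
\frac34\nu^2+45\varepsilon^2 & \text{if }\nu\le2\varepsilon,\\[.5ex]
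\frac34(\nu-10\varepsilon)^2 & \text{if }\nu\ge2\varepsilon.
\end{cases}
\]
Hence $e^sJ$ is non-decreasing, and $z\ge15\varepsilon^2$ everywhere.

Suppose that $q$ reaches the value $0.88$, and consider the first point where it does. There $z\ge15(0.12)^2=0.216$. Also $\dot q\le0$, so (\ref{s2}) gives $\omega>1.39$. The function $2-2\omega+\sqrt{\omega^2-1}$ decreases for $\omega>2/\sqrt3$, and it bounds $z$ from above by (\ref{s1}). Therefore
\[
z<-0.78+\sqrt{0.9321}<0.19,
\]
which is a contradiction. So $0.88<q\le1$ everywhere.

The eigenvalues of $\gamma$ are in the ratio $q^2:1:1$. Consequently
\[
\min_i n_i=\frac{3q^2}{2+q^2}>0.8373,
\]
and $D<0.163$. \hfill$\square$

\end{document}
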